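\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cons}[Thm]{Construction}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\MHS}{\mathbf{MHS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\ar}[1]{\stackrel{#1}{\longrightarrow}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A short computation of\\ absolute intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
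\maketitle

\begin{abstract}
\noindent
We derive Wildeshaus's description of the radical, and his formula for
absolute intersection cohomology, from the splitting of two exact triangles.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2010) numbers: 14C30
(14F25, 18E30, 32S60).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a sub-field $F$ of $\BR$, and a smooth separated scheme $X$ of finite
type over $\BC$. The only weight that $H^n_c(X,F)$ and $H^n(X,F)$ can have in
common is $n$. The natural map between them is thus determined by
\[
u_n : \Gr^W_n H^n_c(X,F) \longto \Gr^W_n H^n(X,F) \; .
\]
In \cite{W2}, Wildeshaus defines \emph{absolute intersection cohomology}
$H^n_{!*}(X,F)$ as the cohomology of a \emph{minimal factorization} of
$R\Gamma_c(X,F) \to R\Gamma(X,F)$. His main theorem \cite[Thm.~3.8]{W2} is
the formula
\[
H^n_{!*}(X,F) \cong \CH(u_n) := \ker(u_n) \oplus \imm(u_n) \oplus \coker(u_n) \; ,
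\]
the isomorphism being compatible with the factorizations of $u_n$ through the
two sides. Minimality means that a certain morphism lies in the \emph{radical}
of a triangulated category, and the difficulty is to convert this into
information on cohomology. That is done in \cite[Thm.~1.9]{W2}: for a weight
structure with a transversal $t$-structure, a morphism $\alpha$ from an object
of weights $\ge n$ to one of weights $\le n$ lies in the radical if and only
if all $H^m(\alpha)$ vanish.

\medskip
This note gives shorter proofs of both theorems, in their full generality.
They rest on one observation: \emph{for each $m$, the identity of
$(\imm H^m(\alpha))[-m]$ factors through $\alpha$.} The identity of a
non-zero object cannot factor through the radical.

\medskip
Section~\ref{1} proves this observation (Proposition~\ref{key}), and deduces
the description of the radical (Theorem~\ref{radical}). The only earlier proof
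known to us is that of \cite{W2}. It first treats objects concentrated in one
degree, using semi-simplicity of pure objects. It then proceeds by induction
on the number of non-zero cohomology objects, and ends by lifting a projector.
Working with the image of $H^m(\alpha)$ removes the special case, the
induction, and the appeal to semi-simplicity. What we keep is the use of
orthogonality to lift morphisms across $t$-truncations. This occurs in the
last step of Wildeshaus's proof, and goes back to the splitting of pure
complexes in \cite[Thm.~5.4.5]{BBD}. We also need two facts from Bondarko's
theory \cite{B2}, which is used as a black box in \cite{W2}. They are proved
here from the definition (Lemma~\ref{weights}); for Hodge structures, they
need no proof.

\medskip
Section~\ref{2} recalls the definitions from \cite{W2}, and Section~\ref{3}
proves the formula (Theorem~\ref{main}). In \cite{W2}, one identifies the
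weight filtration on the cohomology of the cone of $R\Gamma_c \to R\Gamma$,
follows it through an octahedral diagram to obtain an abstract isomorphism,
and then corrects that isomorphism by a versality theorem
\cite[Cor.~1.10, Thm.~3.7]{W2}. Here, the cohomology of the cone plays no
role. Two exact sequences show that the kernel of $H^n_{!*} \to H^n$ is
contained in the image of $H^n_c \to H^n_{!*}$, and this determines the
factorization.

\medskip
Section~\ref{4} is not needed for either theorem. It proves existence and
uniqueness of minimal factorizations, so that even the definition of
$H^n_{!*}$ does not depend on the results of \cite{W2}. The uniqueness
argument also answers the question left open in \cite[Rem.~3.12]{W2}
(Corollary~\ref{compact}).

\medskip
{\bf Notation and conventions}: A \emph{weight structure} $w$ on a
triangulated category $\CC$ consists of full sub-categories
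$\CC_{w \le n} = \CC_{w \le 0}[n]$, increasing with $n$, and
$\CC_{w \ge n} = \CC_{w \ge 0}[n]$, decreasing with $n$. They are additive and
stable under retracts, they satisfy \emph{orthogonality}
\[
\Hom_\CC(\CC_{w \le n}, \CC_{w \ge n+1}) = 0 \; ,
\]
and each object $C$ has a \emph{weight filtration}, that is, an exact triangle
\[
C_{\le 0} \longto C \longto C_{\ge 1} \ar{\delta} C_{\le 0}[1]
\]
with $C_{\le 0} \in \CC_{w \le 0}$ and $C_{\ge 1} \in \CC_{w \ge 1}$. Both
$\CC_{w \le n}$ and $\CC_{w \ge n}$ are stable under extensions
\cite[Prop.~1.3.3]{B1}. Signs are as in \cite{B2,W2}.

The \emph{radical} $\rad_\CC(M,N)$ is the set of those $\alpha: M \to N$ for
which $\id_M - \beta\alpha$ is invertible for all $\beta: N \to M$. It is a
two-sided ideal \cite[Sect.~1.4]{AK}. A weight filtration is \emph{minimal} if
$\delta$ lies in the radical.

\section{The radical and cohomology}
\label{1}

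Throughout this section, $\CC$ is a triangulated category with a weight
structure $w$ and a bounded $t$-structure, whose heart, truncations and
cohomology functors are denoted $\CC^{t=0}$, $\tau^{\le m}$, $\tau^{\ge m}$
and $H^m$. We assume:
\begin{enumerate}
\item[(T)] For all $k \in \BZ$, each $A \in \CC^{t=0}$ has a sub-object
$W_k A$ of weights $\le k$, such that $A/W_k A$ is of weights $\ge k+1$.
\end{enumerate}
For bounded $w$, this is the definition of \emph{transversality}
\cite[Def.~1.2.2, condition~(iv) of Thm.~1.2.1]{B2}. We shall not need $w$ to
be bounded. Passing to the opposite category preserves our hypotheses, and
reverses the signs of degrees and of weights.

\begin{Lem}[Bondarko] \label{weights}
{\rm (a)} In $\CC^{t=0}$, sub-objects and quotients of an object of weights
$\ge k$ are of weights $\ge k$.

{\rm (b)} An object $M$ of $\CC$ is of weights $\ge n$ if and only if $H^m(M)$
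is of weights $\ge n+m$ for all $m$.

Both statements also hold with $\le$ in place of $\ge$.
\end{Lem}

\begin{proof}
(a) Let $A' \subset A$, with $A$ of weights $\ge k$. The inclusion
$W_{k-1}A' \to A$ is zero by orthogonality, so $A'$ is of weights $\ge k$.
Hence so is $A/A'$, an extension of $A'[1]$ by $A$.

(b) The condition is sufficient, as $M$ is a finite successive extension of
the $H^m(M)[-m]$. Conversely, let $M$ be of weights $\ge n$, and suppose that
$m$ is the least degree in which the condition fails. Then
$\tau^{\le m-1}M$ is of weights $\ge n$, while $Q := (W_{n+m-1}H^m(M))[-m]$ is
non-zero and of weights $\le n-1$. Since $\Hom_\CC(Q,(\tau^{\le m-1}M)[1])=0$,
the inclusion $Q \to H^m(M)[-m]$ lifts to $\tau^{\le m}M$. The resulting
morphism $Q \to M$ is non-zero on $H^m$, contradicting orthogonality.

The last claim follows by duality.
\end{proof}

\begin{Prop} \label{key}
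Let $\alpha: M \to N$ be a morphism, with $M \in \CC_{w \ge n}$ and
$N \in \CC_{w \le n}$. Fix $m \in \BZ$, factor $H^m(\alpha)$ through its image,
\[
H^m(M) \ar{e} I \ar{j} H^m(N) \; ,
\]
and put $P := I[-m]$. Then there are morphisms $s: P \to M$ and $r: N \to P$
with $e \circ H^m(s) = \id_I = H^m(r) \circ j$. In particular,
$r \alpha s = \id_P$.
\end{Prop}

\begin{proof}
Since $I$ is a quotient of $H^m(M)$ and a sub-object of $H^m(N)$,
Lemma~\ref{weights} shows that $P$ is of weights $\ge n$ and $\le n$. Complete
the morphisms induced by $e$ and $j$ to exact triangles
\[
U \longto \tau^{\le m}M \longto P \longto U[1] \; , \qquad
V[-1] \longto P \longto \tau^{\ge m}N \longto V \; .
\]
As $e$ is an epimorphism, each $H^k(U)$ is a sub-object of $H^k(M)$. As $j$ is
a monomorphism, each $H^k(V)$ is a quotient of $H^k(N)$. By
Lemma~\ref{weights}, $U$ is of weights $\ge n$, and $V$ of weights $\le n$.
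Thus $P \to U[1]$ and $V[-1] \to P$ vanish by orthogonality, and both
triangles split. A section of the first and a retraction of the second give
\[
s: P \longto \tau^{\le m}M \longto M \quad \text{and} \quad
r: N \longto \tau^{\ge m}N \longto P
\]
as required. Then $H^m(r\alpha s) = \id_I$, which means $r \alpha s = \id_P$,
because $P$ is concentrated in degree $m$.
\end{proof}

\begin{Thm}[{\cite[Thm.~1.9]{W2}}] \label{radical}
Let $M \in \CC_{w \ge n}$ and $N \in \CC_{w \le n}$. A morphism
$\alpha: M \to N$ lies in $\rad_\CC(M,N)$ if and only if $H^m(\alpha) = 0$ for
all $m \in \BZ$.
\end{Thm}

\begin{proof}
If all $H^m(\alpha)$ vanish, then every $\id_M - \beta\alpha$ induces the
identity on cohomology, and is therefore invertible.

Conversely, let $\alpha$ lie in the radical, fix $m$, and take $s$ and $r$ as
in Proposition~\ref{key}. The morphism $\id_M - sr\alpha$ is invertible, and
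$(\id_M - sr\alpha)s = 0$. Hence $s = 0$, so $\id_P = 0$, that is,
$H^m(\alpha) = 0$.
\end{proof}

\section{Minimal factorizations}
\label{2}

Let $\CC$ be a triangulated category with a weight structure, and
$u: M_- \to M_+$ a morphism, with $M_- \in \CC_{w \le 0}$ and
$M_+ \in \CC_{w \ge 0}$.

\begin{Def}
A factorization $(M,i,\pi)$ of $u = \pi i$ is \emph{admissible} if there are
exact triangles
\begin{equation} \label{triangles}
M_- \ar{i} M \ar{b} L \longto M_-[1] \; , \qquad
K \ar{a} M \ar{\pi} M_+ \longto K[1]
\end{equation}
with $L \in \CC_{w \le 0}$ and $K \in \CC_{w \ge 0}$.
\end{Def}

By stability under extensions, $M$ is then of weights $\le 0$ and $\ge 0$.

\begin{Cons}[{\cite[Constr.~2.1, Def.~2.3]{W2}}] \label{cons}
Take a cone $C$ of $u$, and a weight filtration of $C$, with connecting
morphism $\delta: C_{\ge 1} \to C_{\le 0}[1]$. The octahedral axiom, applied
to $C_{\le 0} \to C \to M_-[1]$, produces an admissible factorization of $u$
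with
\[
K = C_{\ge 1}[-1] \; , \quad L = C_{\le 0} \; , \quad ba = \pm\delta[-1] \; .
\]
The factorizations obtained in this way from minimal weight filtrations are
called \emph{minimal}.
\end{Cons}

All we shall use of a minimal factorization is that it has triangles
\eqref{triangles} with $ba \in \rad_\CC(K,L)$.

\medskip
Now let $\MHS_F$ be the Abelian category of graded-polarizable mixed $F$-Hodge
structures. We use the following standard facts.
\begin{enumerate}
\item[(H1)] The functor $\Gr^W_n$ is exact on $\MHS_F$ \cite[Thm.~2.3.5]{D}.
Its target, the category of polarizable Hodge structures of weight $n$, is
semi-simple, since a polarization provides orthogonal complements.
\item[(H2)] There is a weight structure on $D^b(\MHS_F)$, for which a complex
is of weights $\le 0$ (resp.\ $\ge 0$) if and only if its $m$-th cohomology is
of weights $\le m$ (resp.\ $\ge m$) for all $m$ \cite[Prop.~2.3.1]{B2}. The
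usual $t$-structure satisfies (T), with the usual $W_k$.
\item[(H3)] For $X$ smooth, separated and of finite type over $\BC$, there is
a canonical morphism $u: R\Gamma_c(X,F) \to R\Gamma(X,F)$ in $D^b(\MHS_F)$,
inducing the maps $H^n_c(X,F) \to H^n(X,F)$. Its source is of weights $\le 0$,
and its target of weights $\ge 0$ (\cite[Sect.~4]{Be},
\cite[Cor.~3.2.15]{D}).
\end{enumerate}

\begin{Def}[{\cite[Def.~2.6, 3.1]{W2}}]
An \emph{absolute Hodge theoretic intersection complex} of $X$ is a minimal
factorization $(R\Gamma_{!*}(X,F),i,\pi)$ of the morphism $u$ from (H3). Its
cohomology objects are denoted $H^n_{!*}(X,F)$.
\end{Def}

The Hodge structure $H^n_{!*}(X,F)$ is pure of weight $n$. Applying
$\Gr^W_n H^n$ to $i$ and $\pi$ therefore gives a factorization of $u_n$:
\begin{equation} \label{fact}
\Gr^W_n H^n_c(X,F) \ar{i_n} H^n_{!*}(X,F) \ar{\pi_n} \Gr^W_n H^n(X,F) \; .
\end{equation}

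\section{Computation of absolute intersection cohomology}
\label{3}

\begin{Def}
A factorization $S \ar{j} H \ar{p} T$ of a morphism $v$ in an Abelian category
is \emph{tight} if $j$ is a monomorphism, $p$ is an epimorphism, and
$\ker(p) \subset \imm(j)$.
\end{Def}

The next lemma takes the place of \cite[Thm.~3.7]{W2}, from whose proof we
borrow the idea of extending a retraction.

\begin{Lem} \label{tight}
In a semi-simple Abelian category, any two tight factorizations of
$v: S \to T$ are isomorphic.
\end{Lem}

\begin{proof}
Fix a retraction $\rho: S \to \ker(v)$. Given a tight factorization $(H,j,p)$,
choose $\rho': H \to \ker(v)$ with $\rho' j = \rho$. Tightness gives
$\ker(p) = j(\ker(v))$, so $\rho'$ restricts to an isomorphism on $\ker(p)$.
As $p$ is an epimorphism, $(\rho',p): H \to \ker(v) \oplus T$ is an
isomorphism. It transforms $j$ into $(\rho,v)$, and $p$ into the second
projection. Neither depends on $(H,j,p)$.
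\end{proof}

By (H1), the source of $u_n$ splits as $\ker(u_n) \oplus \imm(u_n)$, and its
target as $\imm(u_n) \oplus \coker(u_n)$. So $u_n$ does factor as a
monomorphism into $\CH(u_n)$, followed by an epimorphism. Part~(b) below
applies to every such factorization, and in particular to those of
\cite[Prop.~3.6]{W2}.

\begin{Thm}[{\cite[Thm.~3.8]{W2}}] \label{main}
Let $F$ be a sub-field of $\BR$, $X$ a smooth separated $\BC$-scheme of finite
type, and $n \in \BZ$. For any choice of absolute Hodge theoretic intersection
complex of $X$, the following hold.

{\rm (a)} In \eqref{fact}, $i_n$ is a monomorphism and $\pi_n$ an epimorphism.

{\rm (b)} Let $u_n = \pi^\CH i^\CH$ be a factorization through $\CH(u_n)$,
with $i^\CH$ a monomorphism and $\pi^\CH$ an epimorphism. Then there is an
isomorphism of Hodge structures
\[
\theta: H^n_{!*}(X,F) \ar{\sim} \CH(u_n)
\]
such that $\theta i_n = i^\CH$ and $\pi^\CH \theta = \pi_n$.
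\end{Thm}

\begin{proof}
Apply the cohomological functors $G^k := \Gr^W_n H^k$ to the triangles
\eqref{triangles}. Since $L$ is of weights $\le 0$ and $K$ of weights $\ge 0$,
we have $G^{n-1}(L) = 0 = G^{n+1}(K)$. We get exact sequences
\begin{gather*}
0 \longto \Gr^W_n H^n_c(X,F) \ar{i_n} H^n_{!*}(X,F)
\xrightarrow{G^n(b)} G^n(L) \; , \\
G^n(K) \xrightarrow{G^n(a)} H^n_{!*}(X,F) \ar{\pi_n}
\Gr^W_n H^n(X,F) \longto 0 \; ,
\end{gather*}
proving (a). The morphism $ba: K \to L$ lies in the radical, so $H^n(ba) = 0$
by Theorem~\ref{radical}. Therefore
\[
\ker(\pi_n) = \imm G^n(a) \subset \ker G^n(b) = \imm(i_n) \; ,
\]
and \eqref{fact} is tight. So is $(\CH(u_n),i^\CH,\pi^\CH)$: the inclusion
$i^\CH(\ker(u_n)) \subset \ker(\pi^\CH)$ is an equality, both sides having the
dimension of $\ker(u_n)$. Part~(b) now follows from Lemma~\ref{tight}.
\end{proof}

\section{Complements}
\label{4}

In \cite[Cor.~1.5]{W2}, minimal weight filtrations are obtained by showing
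that the heart of $w$ is pseudo-Abelian and semi-primary. In such a category,
every morphism is the direct sum of an isomorphism and a morphism in the
radical \cite[Thm.~1.3]{W1}. Proposition~\ref{key} yields a decomposition of
this kind directly.

\begin{Prop}
Under the hypotheses of Section~\ref{1}, every object of $\CC$ has a minimal
weight filtration. In particular, $R\Gamma_{!*}(X,F)$ exists.
\end{Prop}

\begin{proof}
In Proposition~\ref{key}, the morphisms $r\alpha$ and $r$ have sections $s$
and $\alpha s$. Split epimorphisms in a triangulated category have kernels, so
\[
M = P \oplus M' \; , \quad N = P \oplus N' \; , \quad
\alpha = \id_P \oplus \alpha' \; .
\]
The retracts $M'$ and $N'$ obey the same weight bounds as $M$ and $N$, and
$\alpha'$ has the same cone as $\alpha$. Since $H^m(\alpha s) = j$, the
summand $\id_P$ accounts for the whole image of $H^m(\alpha)$, and
$H^m(\alpha') = 0$. In the other degrees, nothing has changed.

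Apply this finitely many times to the connecting morphism $\delta$ of any
weight filtration. The result is a weight filtration of the same object whose
connecting morphism is zero on cohomology, and hence lies in the radical.
\end{proof}

The next statement is the analogue, for factorizations, of the fact that a
minimal weight filtration is a direct factor of any other
\cite[Thm.~2.2~(b)]{W1}. It does not involve a $t$-structure. A
\emph{morphism of factorizations} $(M,i,\pi) \to (M',i',\pi')$ is a morphism
$f: M \to M'$ with $fi = i'$ and $\pi' f = \pi$.

\begin{Prop} \label{retract}
Let $u: M_- \to M_+$ be as at the beginning of Section~\ref{2}. Let
$(M,i,\pi)$ be a minimal, and $(M',i',\pi')$ an admissible factorization of
$u$. Then there are morphisms of factorizations $f: M \to M'$ and
$g: M' \to M$ with $gf = \id_M$. If both factorizations are minimal, then $f$
is an isomorphism.
\end{Prop}

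\begin{proof}
Use the triangles \eqref{triangles}, with primes for $M'$. Since
$\Hom_\CC(L[-1],M') = 0$, there is $f_0: M \to M'$ with $f_0 i = i'$. Then
$(\pi' f_0 - \pi)i = 0$, so $\pi' f_0 - \pi = \varphi b$ for some
$\varphi: L \to M_+$. Since $\Hom_\CC(L,K'[1]) = 0$, we can write
$\varphi = \pi'\psi$. Now $f := f_0 - \psi b$ is a morphism of factorizations.
Only admissibility was used, so there is also a morphism of factorizations
$g_0: M' \to M$.

We claim that every endomorphism $\id_M - h$ of a minimal factorization is
invertible. Indeed, $hi = 0$ and $\pi h = 0$, so $h = xb = ay$ for suitable
$x$ and $y$. Thus $h^2 = x(ba)y$ lies in the radical, and the product
$\id_M - h^2$ of the commuting endomorphisms $\id_M \pm h$ is invertible.

Put $g := (g_0 f)^{-1} g_0$. If $(M',i',\pi')$ is minimal, then by the claim,
$fg$ is invertible as well.
\end{proof}

The following strengthens \cite[Cor.~3.11]{W2}, and gives a positive answer to
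the question in \cite[Rem.~3.12]{W2}.

\begin{Cor} \label{compact}
Let $\widetilde{X}$ be a smooth compactification of $X$. Then
$R\Gamma_{!*}(X,F)$ is a direct factor of $R\Gamma(\widetilde{X},F)$, in such
a way that the inclusion and the projection are both morphisms of
factorizations of $R\Gamma_c(X,F) \to R\Gamma(X,F)$.
\end{Cor}

\begin{proof}
By Proposition~\ref{retract}, it suffices to show that the factorization
through $R\Gamma(\widetilde{X},F)$ is admissible. Complete it to triangles
\eqref{triangles}. For all $n$, the image of
$H^n(\widetilde{X},F) \to H^n(X,F)$ is $W_n H^n(X,F)$ \cite[Cor.~3.2.17]{D}.
By Poincar\'e duality, the kernel of $H^n_c(X,F) \to H^n(\widetilde{X},F)$ is
$W_{n-1}H^n_c(X,F)$. We thus have exact sequences
\begin{gather*}
H^n(\widetilde{X},F) \longto H^n(L) \longto W_n H^{n+1}_c(X,F) \; , \\
H^{n-1}(X,F)/W_{n-1} \longto H^n(K) \longto H^n(\widetilde{X},F) \; .
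\end{gather*}
As $H^n(\widetilde{X},F)$ is pure of weight $n$, they show that $L$ is of
weights $\le 0$, and $K$ of weights $\ge 0$.
\end{proof}

\end{document}
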